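\documentclass[11pt]{article}
\usepackage{times,amsmath,amssymb,amsthm,fullpage}

\newtheorem{Thm}{Theorem}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}

\DeclareMathOperator{\rk}{rank}
\newcommand{\F}{\mathbb F}
\newcommand{\E}{{\bf E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Rej}{\mathrm{Rej}}
\newcommand{\Cay}{\mathrm{Cay}}
\newcommand{\calC}{{\cal C}}
\newcommand{\calD}{{\cal D}}
\newcommand{\calG}{{\cal G}}

\title{Locally Testable Codes and Cayley Graphs:\\ A Proof by Sorting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gopalan, Vadhan and Zhou (2013) proved that a binary linear code has a smooth
local tester exactly when an associated Cayley graph over $\F_2^h$ embeds into
$\ell_1$ with low distortion. We give a simpler proof, with no loss in the
parameters.
\begin{enumerate}
\item We read the tester directly off the distances in the embedding. The weight
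of a parity check is the total distance between pairs of vertices that it
separates, minus the total distance between pairs that it does not. The analysis
consists of sorting two lists and counting the solutions of two linear equations.
It needs no decomposition into cuts, Hilbert space embedding or Fourier expansion.
\item The same tester has soundness of the right order in terms of the covering
radius. This makes the amplification step of the original paper unnecessary and
improves its bound by a factor of $4$.
\end{enumerate}
\end{abstract}

\section{Introduction}

This note gives a short and elementary proof of the equivalence, due to Gopalan,
Vadhan and Zhou~\cite{GVZ}, between {\em locally testable codes} and {\em Cayley
graphs} that embed well into $\ell_1$. We first recall the two kinds of objects,
and then state the theorem and describe the argument.

\subsection{Locally Testable Codes}

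An $[n,k,d]_2$ {\em code} is a $k$-dimensional subspace $\calC\subseteq\F_2^n$
whose nonzero words have Hamming weight at least $d$. We write $|r|$ for the
weight of $r$ and $d(r,\calC)$ for its Hamming distance from $\calC$. As
in~\cite{BHR,GVZ}, a {\em tester} is a distribution on the dual code
$\calC^\perp$: it draws a parity check $\alpha$ and rejects $r$ when
$\alpha\cdot r=1$. For $\eps,\delta>0$, it is an {\em $(\eps,\delta)$-tester} if
it has
\begin{description}
\item[Smoothness $\eps$:] $\Pr[\alpha_i=1]\leq\eps$ for every $i\in[n]$, and
\item[Soundness $\delta$:] $\Pr[\alpha\cdot r=1]\geq\delta\cdot d(r,\calC)$ for
every $r\in\F_2^n$.
\end{description}
Smoothness takes the place of query complexity, since such a tester reads at most
$\eps n$ symbols on average.

\subsection{Cayley Graphs}

Let $S=(s_1,\ldots,s_n)$ be a list of vectors spanning $\F_2^h$. The graph
$\calG=\Cay(\F_2^h,S)$ joins each $u\in\F_2^h$ to $u+s_1,\ldots,u+s_n$. The
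spanning condition says that $\calG$ is connected, so that its shortest-path
metric $d_\calG$ is defined. We call $S$ {\em $d$-wise independent} if any fewer
than $d$ of its entries are linearly independent. We write $\rk_S(x)$ for the
least number of entries of $S$ that sum to $x$. Throughout we assume $h\geq1$,
since for $h=0$ the graph is a point and every word is a codeword.

\subsection{LTCs and Metric Embeddings of Cayley Graphs}

A map $f:\F_2^h\to\ell_1$ embeds $\calG$ with {\em distortion} at most $c$ if,
after $f$ is multiplied by a suitable positive constant,
\begin{equation}\label{eq:dist}
d_\calG(u,v)\;\leq\;\|f(u)-f(v)\|_1\;\leq\;c\cdot d_\calG(u,v)
\qquad\text{for all }u,v.
\end{equation}
The main theorem of~\cite{GVZ} is the following.

\begin{Thm}[{\cite[Theorem 1]{GVZ}}]\label{thm:main}
Let $h=n-k$.
\begin{enumerate}
\item An $[n,k,d]_2$ code with an $(\eps,\delta)$-tester yields a graph
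$\Cay(\F_2^h,S)$, with $n$ generators that are $d$-wise independent, which embeds
into $\ell_1$ with distortion at most $\eps/\delta$.
\item A graph $\Cay(\F_2^h,S)$, with $n$ generators that are $d$-wise
independent, which embeds into $\ell_1$ with distortion at most $c$ yields an
$[n,k,d]_2$ code with an $(\eps,\delta)$-tester satisfying $\eps/\delta\leq c$.
\end{enumerate}
\end{Thm}

The graph is the quotient of the hypercube by the code. It was studied earlier by
Khot and Naor~\cite{KN}, who showed that large dual distance forces large
distortion. Item~1 is immediate once the definitions are unwound. The content
lies in Item~2, where an arbitrary nonlinear map $f$ must be turned into a
distribution on linear checks. The proof in~\cite{GVZ} writes $f$ as a mixture of
cuts, shifts each cut at random, expands it in the Fourier basis, and samples a
character according to its squared coefficient.

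We leave $f$ as it is. A nonzero check splits the vertices into two equal halves,
and we give it the weight
\[
(\text{sum of the distances across the halves})\;-\;
(\text{sum of the distances within the halves}).
\]
Sorting each half shows that this weight is nonnegative. When we add up the
weights of the checks that reject $x$, every pair of vertices cancels out except
the pairs $\{u,u+x\}$. So the probability of rejecting $x$ is proportional to the
average of $\|f(u)-f(u+x)\|_1$, and the theorem follows. The proof relies on no
outside result. Section~\ref{sec:previous} compares it with earlier arguments and
says which of its ingredients are classical.

\subsection{LTCs and Spectral Properties of Cayley Graphs}

A second characterization in~\cite{GVZ} concerns eigenvalues. A distribution
$\calD$ on $\F_2^h$ defines a weighted graph $\Cay(\F_2^h,\calD)$, whose random
walk steps from $u$ to $u+a$ with $a\gets\calD$. Each linear map
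$b:\F_2^h\to\F_2$ gives an eigenvalue $\lambda(b)=\E_{a\gets\calD}[(-1)^{b(a)}]$
of this walk.

\begin{Thm}[{\cite[Theorem 4]{GVZ}}]\label{thm:spectral}
Let $h=n-k$. Some $[n,k,d]_2$ code has an $(\eps,\delta)$-tester if and only if
there are a distribution $\calD$ on $\F_2^h$ and a $d$-wise independent list
$B=(b_1,\ldots,b_n)$ of linear maps $\F_2^h\to\F_2$ such that
\[
\lambda(b_i)\geq1-2\eps\ \text{ for all }i,\qquad
\lambda(b)\leq1-2\delta\cdot\rk_B(b)\ \text{ for all linear }b.
\]
\end{Thm}

The forward direction goes back to Barak et al.~\cite{BGH}. We have no new idea
to add here, but the proof takes only a few lines in our notation, so we include
it in Section~\ref{sec:spectral}.

\section{Locally Testable Codes in Terms of Syndromes}

Given a spanning list $S$, let $H$ be the $h\times n$ matrix with columns
$s_1,\ldots,s_n$, and put $\calC=\ker H$ and $\calG=\Cay(\F_2^h,S)$. Every code
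of dimension $n-h$ arises in this way, from a parity-check matrix of full rank.
We fix such a pair $\calC,\calG$.

The dual code is the row space of $H$, so each check equals $H^{\top}a$ for
exactly one $a\in\F_2^h$. We therefore regard a tester as a distribution $\calD$
on $\F_2^h$, and we set
\[
\Rej(x)=\Pr_{a\gets\calD}[a\cdot x=1]\qquad(x\in\F_2^h).
\]
The next lemma is the dictionary of~\cite{GVZ}, with syndromes in place of cosets.

\begin{Lem}\label{lem:dict}
\leavevmode
\begin{enumerate}
\item $\calC$ is an $[n,n-h,d]_2$ code iff $S$ is $d$-wise independent.
\item $d_\calG(u,u+x)=\rk_S(x)$ for all $u,x$.
\item $\calD$ is an $(\eps,\delta)$-tester iff $\Rej(s_i)\leq\eps$ for all $i$
and $\Rej(x)\geq\delta\cdot\rk_S(x)$ for all $x$.
\end{enumerate}
\end{Lem}
\begin{proof}
The matrix $H$ has rank $h$, and the nonzero codewords are the linear
dependencies among its columns. This gives Item~1. A path from $u$ to $u+x$ is a
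sequence of generators with sum $x$, and repeated generators cancel. This gives
Item~2. For Item~3, the check $\alpha=H^{\top}a$ satisfies $\alpha_i=a\cdot s_i$
and $\alpha\cdot r=a\cdot Hr$. Moreover
$d(r,\calC)=\min\{|e|:He=Hr\}=\rk_S(Hr)$, and $Hr$ ranges over all of $\F_2^h$.
\end{proof}

\section{From Embeddings to Testers and Back}

Let $f:\F_2^h\to\ell_1$ be any map. Write $\rho(u,v)=\|f(u)-f(v)\|_1$ and
$m=2^{h-1}$. A {\em pair} is an unordered pair of distinct vertices, and $a$
{\em separates} the pair $\{u,v\}$ if $a\cdot(u+v)=1$. For $a\neq0$ define
\[
w(a)\;=\sum_{\text{pairs separated by }a}\rho(u,v)\;\;-
\sum_{\text{all other pairs}}\rho(u,v).
\]

\begin{Lem}\label{lem:key}
We have $w(a)\geq0$ for every $a\neq0$. For every $x\in\F_2^h$, with $u$
uniformly random,
\begin{equation}\label{eq:key}
\sum_{a\,:\,a\cdot x=1}w(a)\;=\;m^2\cdot\E_u[\rho(u,u+x)].
\end{equation}
\end{Lem}
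\begin{proof}
{\bf Sorting.} The weight $w(a)$ is additive over the coordinates of $f$, so for
the first claim we may take $f$ to be real-valued. Let $p_1\leq\cdots\leq p_m$ be
its values on $\{u:a\cdot u=0\}$, and let $q_1\leq\cdots\leq q_m$ be its values
on $\{u:a\cdot u=1\}$. For $i<j$,
\[
|p_j-p_i|+|q_j-q_i|\;=\;(p_j-q_i)+(q_j-p_i)\;\leq\;|p_j-q_i|+|q_j-p_i|.
\]
Sum over all $i<j$. Each unseparated pair appears once on the left, and each
separated pair appears at most once on the right. Hence $w(a)\geq0$.

{\bf Counting.} Both sides of~\eqref{eq:key} vanish at $x=0$, so let $x\neq0$.
There are $m$ vectors $a$ with $a\cdot x=1$. If $u+v=x$, all of them separate
$\{u,v\}$. For any other pair, $u+v$ and $x$ are linearly independent, so exactly
half of them separate it and its contributions cancel. The left side is therefore
$m$ times the sum of $\rho$ over the $m$ pairs of the form $\{u,u+x\}$, which is
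the right side.
\end{proof}

Together with Item~1 of Lemma~\ref{lem:dict}, the following statement about the
fixed pair $\calC,\calG$ proves both parts of Theorem~\ref{thm:main}.

\begin{Thm}[{\cite[Theorem 9]{GVZ}}]\label{thm:embed}
$\calG$ embeds into $\ell_1$ with distortion at most $c$ iff $\calC$ has an
$(\eps,\delta)$-tester with $\eps/\delta\leq c$.
\end{Thm}
\begin{proof}
Suppose $f$ satisfies~\eqref{eq:dist}, and let $W=\sum_{a\neq0}w(a)$. By
Lemma~\ref{lem:key} the weights are nonnegative and not all zero, so
$\calD(a)=w(a)/W$ is a distribution on the nonzero vectors. With $\delta=m^2/W$,
Equation~\eqref{eq:key} reads $\Rej(x)=\delta\cdot\E_u[\rho(u,u+x)]$. Since
$d_\calG(u,u+x)=\rk_S(x)$ for every $u$, we get
\begin{equation}\label{eq:sandwich}
\delta\cdot\rk_S(x)\;\leq\;\Rej(x)\;\leq\;c\delta\cdot\rk_S(x).
\end{equation}
As $\rk_S(s_i)\leq1$, Lemma~\ref{lem:dict} shows that $\calD$ is a
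$(c\delta,\delta)$-tester.

Conversely, let $\calD$ be an $(\eps,\delta)$-tester. Give $f(u)$ one coordinate
for each $a\in\F_2^h$, equal to $\calD(a)$ if $a\cdot u=1$ and to $0$ otherwise.
Then $\|f(u)-f(v)\|_1=\Rej(u+v)$, which is at least $\delta\cdot d_\calG(u,v)$ by
soundness. By smoothness it is at most $\eps$ on edges, and hence at most
$\eps\cdot d_\calG(u,v)$ in general. So the distortion is at most $\eps/\delta$.
\end{proof}

\subsection{Soundness without boosting}

Theorem~\ref{thm:embed} controls only the ratio $\eps/\delta$. Let
$t=\max_x\rk_S(x)$ be the covering radius of $\calC$, so that every tester has
$\delta\leq1/t$. By adding up independent checks, Gopalan, Vadhan and Zhou turn
distortion $c$ into a $(1/(4t),1/(16ct))$-tester~\cite[Theorem 10]{GVZ}. Our
tester never draws the zero check, and for this reason it needs no amplification.

\begin{Cor}
If $\calG$ embeds into $\ell_1$ with distortion at most $c$, then $\calC$ has an
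$(\eps,\eps/c)$-tester for every $0<\eps\leq1/(2t)$. In particular, it has a
$(1/(4t),1/(4ct))$-tester.
\end{Cor}
\begin{proof}
Take the $(c\delta,\delta)$-tester constructed above. A nonzero $a$ has
$a\cdot x=1$ for half of all $x$, so~\eqref{eq:sandwich} gives
$1/2=\E_x[\Rej(x)]\leq c\delta t$. Thus $\eps\leq c\delta$. Run the tester with
probability $\eps/(c\delta)$, and otherwise use the check $a=0$. This multiplies
both parameters by $\eps/(c\delta)$.
\end{proof}

\subsection{Relation to earlier proofs}\label{sec:previous}

\paragraph{Cuts and Fourier sampling:}
The argument of~\cite[Lemma 8]{GVZ} can be compressed to two facts. Every finite
$\ell_1$ metric is a nonnegative combination of cuts, and by Parseval's identity
each cut $g:\F_2^h\to\{\pm1\}$ satisfies
$\Pr_u[g(u)\neq g(u+x)]=\sum_{a\cdot x=1}\hat g(a)^2$. The idea of matching
rejection probabilities to distances averaged over shifts is theirs, as is the
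easy direction of Theorem~\ref{thm:embed}. In fact we arrive at their tester,
conditioned on $a\neq0$: when $\rho$ is the cut metric of $g$, one has
$w(a)=m^2\hat g(a)^2$. Our counting step is an elementary form of the
orthogonality of characters.

\paragraph{Hilbert space:}
Another route uses the fact that the square root of an $\ell_1$ metric is
Euclidean. One makes the Euclidean embedding equivariant and splits it into
characters. Austin, Naor and Valette~\cite[Section 3]{ANV} use this method to
embed invariant metrics of negative type on abelian groups of bounded exponent
into $L_1$. For related work on abelian Cayley graphs, see Newman and
Rabinovich~\cite{NR}.

\paragraph{What is saved:}
Both routes first replace $f$ by a different representation and then expand that
representation in characters, so that the weights appear as sums of squares.
Defining $w$ from the distances removes both steps, and all that is left of
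$\ell_1$ geometry is one inequality among four real numbers. The resulting bound
$w(a)\geq0$ is classical. It is the $2m$-gonal inequality for $\ell_1$
metrics~\cite[Chapter 6]{DL}, known in statistics as the nonnegativity of energy
distance~\cite{SR}, and we regard its proof by sorting as folklore. Our
contribution is the observation that this bound and one cancellation suffice to
construct and analyze the tester.

\section{The Spectral Characterization}\label{sec:spectral}

\begin{proof}[Proof of Theorem~\ref{thm:spectral}]
Identify $x\in\F_2^h$ with the linear map $a\mapsto a\cdot x$. This
identification is a linear isomorphism, so it turns a list $S$ into a list $B$
with the same dependencies and ranks. For any distribution $\calD$ on $\F_2^h$,
\[
\lambda(x)=\E_{a\gets\calD}[(-1)^{a\cdot x}]=1-2\,\Rej(x).
\]
The two eigenvalue conditions are thus the two conditions in Item~3 of
Lemma~\ref{lem:dict}. Given a code and a tester, take $B$ to be the columns of a
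full-rank parity-check matrix. Given $B$ and $\calD$, the second condition makes
every rank finite, so $B$ spans, and we take $\calC$ to be the kernel of the
matrix with columns $B$. In both directions, Item~1 of Lemma~\ref{lem:dict}
matches distance with independence.
\end{proof}

\begin{thebibliography}{BGH+12}

\bibitem[ANV10]{ANV}
T.~Austin, A.~Naor and A.~Valette.
The Euclidean distortion of the lamplighter group.
{\em Discrete \& Computational Geometry}, 44:55--74, 2010. arXiv:0705.4662.

\bibitem[BGH+12]{BGH}
B.~Barak, P.~Gopalan, J.~H{\aa}stad, R.~Meka, P.~Raghavendra and D.~Steurer.
Making the long code shorter.
In {\em FOCS}, 2012. arXiv:1111.0405.

\bibitem[BHR05]{BHR}
E.~Ben-Sasson, P.~Harsha and S.~Raskhodnikova.
Some 3CNF properties are hard to test.
{\em SIAM Journal on Computing}, 35:1--21, 2005.

\bibitem[DL97]{DL}
M.~Deza and M.~Laurent.
{\em Geometry of Cuts and Metrics}. Springer, 1997.

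\bibitem[GVZ13]{GVZ}
P.~Gopalan, S.~Vadhan and Y.~Zhou.
Locally testable codes and Cayley graphs.
arXiv:1308.5158, 2013. Also in {\em ITCS}, 2014.
Statement numbers refer to the arXiv version.

\bibitem[KN06]{KN}
S.~Khot and A.~Naor.
Nonembeddability theorems via Fourier analysis.
{\em Mathematische Annalen}, 334:821--852, 2006.

\bibitem[NR09]{NR}
I.~Newman and Y.~Rabinovich.
Hard metrics from Cayley graphs of abelian groups.
{\em Theory of Computing}, 5:125--134, 2009.

\bibitem[SR13]{SR}
G.~J. Sz\'ekely and M.~L. Rizzo.
Energy statistics: A class of statistics based on distances.
{\em Journal of Statistical Planning and Inference}, 143:1249--1272, 2013.

\end{thebibliography}

\end{document}
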